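\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}
\usepackage{fullpage}

\newcommand{\tensor}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Pb}{\overline{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Ausoni-B\"okstedt duality from Borel's theorem on Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a connective commutative ring spectrum mapping to a perfect
field $k$ of characteristic $p$ which is small over $R$. We give a short
proof of Greenlees's theorem that $THH(R;k)$ is Gorenstein and has
Noetherian homotopy. No Gorenstein ascent is used. The coefficient ring is
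a finitely generated Hopf algebra, hence a complete intersection by
Borel's theorem, and a degree count gives the shift. We also treat
imperfect fields, for which the original statement needs a correction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

B\"okstedt \cite{Bok} showed that $THH_*(\Fp)$ is polynomial on one
generator, and that $THH_*(\Z;\Fp)$ is the tensor product of such an
algebra with an exterior algebra. Both rings are Gorenstein. Prompted by
these calculations and by those of Ausoni \cite{Ausoni}, Greenlees
\cite[Theorem 1.1]{G} proved that the ring spectrum $THH(R;k)$ is
Gorenstein in considerable generality.

Our aim is to give a simpler proof of his theorem, by showing that the
coefficient ring always has the shape seen in the examples. The statement
below combines Theorem \ref{thm:structure} and Corollary \ref{cor:main}.
Its first assertion is Greenlees's theorem.

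\begin{thm}
\label{thm:intro}
Let $R$ be a connective commutative ring spectrum and $R\lra k$ a map to a
perfect field of characteristic $p>0$. Assume that $k$ is small over $R$
and that $R$ is Gorenstein of shift $a$. Then $THH(R;k)$ is Gorenstein of
shift $-a-3$ and $THH_*(R;k)$ is Noetherian.

In fact $THH_*(R;k)\cong k[y]\tensor_k F$, where $|y|$ is twice a power of
$p$, and $F$ is a finite tensor product of truncated polynomial algebras
with top degree $|y|-a-2$.
\end{thm}

The statement in \cite{G} does not require $k$ to be perfect. However, its
proof uses the formula $THH_*(k)=k[\mu]$ with $|\mu|=2$, which holds only
for perfect fields, and the statement fails for $R=k=\Fp(t)$. In Appendix
\ref{sec:imperfect} we show that the shift is $d-a-3$ when $[k:k^p]=p^d$,
and that $THH_*(R;k)$ is not Noetherian when $[k:k^p]$ is infinite. Thus
Theorem \ref{thm:intro} covers exactly the cases in which the original
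statement is true, and the appendix settles the others.

Write $T=THH(R;k)$ and $A=k\tensor_Rk$. The proof rests on two facts: (A)
$\pi_*T$ is a Hopf algebra, and (B) $T$ has a finite filtration whose
layers are sums of suspensions of $THH(k)$. From (B) we see that $\pi_*T$
is finite over a polynomial ring in one variable. By (A) and Borel's
classical structure theorem it is then of the form $k[y]\tensor_kF$, and
the top degree of $F$ can be read off from the last layer in (B).

The only earlier proof we know is that of \cite{G}, which passes the
Gorenstein property from $A$ and $THH(k)$ to $T$. Since $T$ is not small
over $A$, this calls for a new ascent theorem \cite[Section 6]{G}. To prove
it one realizes a tower of polynomial subrings of $\pi_*T$ by associative
ring spectra, writes $T$ as an inverse limit of small $A$-modules, commutes
the limit with a tensor product, and applies a criterion from \cite{DGI}.
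We need none of these steps, nor the Gorenstein property of $A$. We also
obtain more, since the coefficient ring itself is shown to be Gorenstein.

Both (A) and (B) are known, and we include their short proofs. The Hopf
algebra structure on $THH$ comes from \cite{MSV} and \cite[IX.3.4]{EKMM},
and Angeltveit and Rognes \cite{AR} developed it as a tool for calculation.
Fact (B) comes from a case of Dundas's lemma \cite[Lemma 7.1]{G}. The
filtration, and its use to lift $p$th powers, are taken from
\cite[Lemmas 3.1 and 6.8]{G}. The associated spectral sequence is a form of
Brun's \cite{Brun}; see also \cite{Honing, Hyslop}. Our contribution is to
replace Gorenstein ascent by Borel's theorem and the degree count of Lemma
\ref{lem:top}.

Sections \ref{sec:HH} and \ref{sec:filt} establish (A) and (B). Section
\ref{sec:Gor} contains the elementary facts we need about the Gorenstein
condition, and Section \ref{sec:known} states the theorems of B\"okstedt
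and Borel. The main theorem is proved in Section \ref{sec:main} and
compared with known calculations in Section \ref{sec:egs}.

\section{Hochschild homology as a suspension}
\label{sec:HH}

Commutative ring spectra are $E_\infty$ rings, ordinary rings are
identified with their Eilenberg-MacLane spectra, and all constructions on
spectra are derived. An unadorned $\tensor$ is over the sphere spectrum.
Throughout, $R$ is a connective commutative ring spectrum with a map to a
field $k$, and
$$T=THH(R;k)=R\tensor_{R\tensor R}k, \qquad
P=THH(k)=k\tensor_{k\tensor k}k, \qquad A=k\tensor_Rk.$$

\begin{lemma}
\label{lem:susp}
(a) (Dundas) There is a map $A\lra T$ of commutative $k$-algebras with
$T\tensor_Ak\simeq P$.

(b) $\pi_*T$ is a connected, graded-commutative Hopf algebra over $k$.
\end{lemma}

\begin{proof}
View $k\tensor R$ and $k\tensor k$ as $k$-algebras through the left factor.
We claim that there is a diagram of three pushout squares of commutative
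ring spectra, in which every map to $k$ is the multiplication:
$$\begin{CD}
k\tensor R @>>> k\tensor k @>>> k\\
@VVV @VVV @VVV\\
k @>>> A @>>> T\\
@. @VVV @VVV\\
@. k @>>> P.
\end{CD}$$
We need only identify the pushouts. The map $k\tensor R\lra k\tensor k$ is
a base change of $R\lra k$, so the first pushout is $k\tensor_Rk=A$. The map
$k\tensor R\lra k$ is a base change of $R\tensor R\lra R$, so the pushout
of the upper rectangle is $R\tensor_{R\tensor R}k=T$. The middle column
composes to the multiplication of $k$, so the pushout of the right hand
rectangle is $P$. The bottom square now gives (a).

The upper rectangle says that $T$ is the suspension of $k\tensor R$ among
augmented commutative $k$-algebras. It is therefore a cogroup in their
homotopy category. The coproduct there is $\tensor_k$, and
$\pi_*(T\tensor_kT)=\pi_*T\tensor_k\pi_*T$, so $\pi_*T$ is a Hopf algebra.
Finally, $T$ is connective and $\pi_0T=k\tensor_{\pi_0(k\tensor R)}k=k$.
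\end{proof}

\section{A finite filtration}
\label{sec:filt}

We write $\tp(V)$ for the highest degree in which a graded group $V$ is
non-zero, and $\tp(M)=\tp(\pi_*M)$ for a spectrum $M$. For a $T$-module $M$
and $z\in\pi_*T$, we write $M/z$ for the cofibre of
$z:\Sigma^{|z|}M\lra M$.

Suppose that $k$ is {\em small} over $R$, that is, finitely built from $R$
using shifts, cofibres and retracts. Then $A$ is small over $k$, so $\pi_*A$
is finite dimensional, and we put
$$n=\tp(A).$$

For the rest of this section we also assume that $\pi_0R\lra k$ is
surjective, so that $\pi_0A=k$. The connective covers of $A$ give
$T$-modules $T_t=T\tensor_A\tau_{\geq t}A$ and a filtration
$$0=T_{n+1}\lra T_n\lra\cdots\lra T_1\lra T_0=T.$$
The $A$-module $\pi_tA$ is a sum of $b_t=\dim_k\pi_tA$ copies of $k$. By
Lemma \ref{lem:susp}(a) we therefore have equivalences of $T$-modules
\begin{equation}
\label{eq:layers}
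T_t/T_{t+1}\simeq(\Sigma^tP)^{\oplus b_t},
\qquad\mbox{with } b_0=1 \mbox{ and } b_n\neq0.
\end{equation}

\begin{lemma}
\label{lem:lift}
If $k$ has characteristic $p>0$ and $u\in\pi_*P$ has even degree, then
$u^{p^n}$ lies in the image of $\pi_*T\lra\pi_*P$.
\end{lemma}

\begin{proof}
Since $\tau_{\geq s}A\tensor_A\tau_{\geq t}A$ is $(s+t)$-connective, the
product of $A$ lifts in an essentially unique way to make
$\tau_{\geq\bullet}A$ a filtered commutative $A$-algebra (compare
\cite[Theorem 4.2.1]{AKS}). Hence the spectral sequence of $T_\bullet$,
with $E_1=\bigoplus_t\pi_*(T_t/T_{t+1})$, is one of graded-commutative
$k$-algebras. Its differential $d_r$ is a derivation raising $t$ by $r$.

For $v\in E_r$ of even degree we have $d_r(v^p)=pv^{p-1}d_r(v)=0$. Starting
from $u\in\pi_*(T_0/T_1)$, we find by induction that $u^{p^n}$ survives to
$E_{n+1}$. This means that its boundary in $\pi_*T_1$ comes from
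$\pi_*T_{n+1}=0$, so $u^{p^n}$ lifts to $\pi_*T$.
\end{proof}

\begin{lemma}
\label{lem:top}
Let $z\in\pi_*T$ have positive even degree, and suppose that $\pi_*(P/z)$
is finite dimensional. Then $\pi_*(T/z)$ is finite dimensional, $\pi_*T$ is
a finitely generated $k[z]$-module, and
$$\tp(T/z)=\tp(P/z)+n.$$
\end{lemma}

\begin{proof}
By (\ref{eq:layers}), the modules $T_t/z$ filter $T/z$ with layers
$(\Sigma^tP/z)^{\oplus b_t}$ for $0\leq t\leq n$. Thus $\pi_*(T/z)$ is
finite dimensional, and so is its subspace $\pi_*T/z\pi_*T$. By induction
on degree, lifts of a homogeneous basis of this subspace generate $\pi_*T$
over $k[z]$.

Put $N=\tp(P/z)+n$. The layers with $t<n$ have no homotopy in degrees
$\geq N$, so $\pi_i(T_n/z)\lra\pi_i(T/z)$ is an isomorphism for $i\geq N$.
Since $T_n/z$ is a non-empty sum of copies of $\Sigma^nP/z$, its top degree
is $N$.
\end{proof}

\section{Gorenstein ring spectra}
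\label{sec:Gor}

We use the terminology of \cite{DGI, G}. A commutative ring spectrum $S$
with a map to $k$ is {\em Gorenstein of shift $a$} if
$\Hom_S(k,S)\simeq\Sigma^ak$. As $\Hom_S(k,S)$ is a $k$-module, it is
enough that its homotopy be one dimensional over $k$ and lie in degree $a$.
The accompanying finiteness condition is that $S$ be {\em proxy-regular}:
some small $S$-module is finitely built from $k$, and builds $k$ when
arbitrary sums are allowed.

\subsection{The shift of $R$}
The next lemma reduces us to the setting of Section \ref{sec:filt} and
identifies $n$. It also shows that the Gorenstein hypothesis in Theorem
\ref{thm:intro} is automatic.

\begin{lemma}
\label{lem:small}
Suppose that $k$ is small over $R$, and let $k_0$ be the image of
$\pi_0R\lra k$.

(a) $k_0$ is a field, it is small over $R$, and $[k:k_0]$ is finite.
Moreover
$$\tp(k_0\tensor_Rk_0)=n \quad\mbox{and}\quad
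THH(R;k)\simeq THH(R;k_0)\tensor_{k_0}k.$$
In characteristic $p$ we have $[k_0:k_0^p]=[k:k^p]$.

(b) $R\lra k$ is Gorenstein of shift $-n$.
\end{lemma}

\begin{proof}
(a) On discrete modules the functor
$\Hom_{\pi_0R}(k,-)=\pi_0\Hom_R(k,-)$ preserves filtered colimits, so $k$
is a finitely generated $k_0$-module. A subring over which a field is
finite is a field. The map $R\lra k$ factors through $\pi_0R$ and hence
through $k_0$, which gives the formula for $THH$. As an $R$-module, $k$ is
a finite sum of copies of $k_0$, so $k_0$ is small and
$\tp(k_0\tensor_Rk_0)=n$. For the last assertion, compute $[k:k_0^p]$ in
two ways and cancel $[k:k_0]=[k^p:k_0^p]$.

(b) Let $W$ be the $k$-module $\Hom_R(k,R)$. There are equivalences of
$R$-modules
$$\Hom_k(A,k)\simeq\Hom_R(k,k)\simeq W\tensor_Rk\simeq W\tensor_kA,$$
the second because $k$ is small. Comparing the total dimensions of the
homotopy groups over $k_0$ gives $\dim_k\pi_*W=1$. Comparing lowest degrees
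then shows that $\pi_*W$ lies in degree $-n$.
\end{proof}

\subsection{Reading the shift from the coefficients}
By a {\em truncated polynomial algebra} we mean a graded-commutative algebra
$k[z]/(z^h)$ with $|z|>0$ and $h\geq2$. This includes exterior algebras on
one generator.

\begin{lemma}
\label{lem:coeff}
Let $S$ be a commutative $k$-algebra spectrum with
$\pi_*S=k[y]\tensor_kF$, where $y$ has positive even degree and $F$ is a
finite tensor product of truncated polynomial algebras. Then $S$ is
proxy-regular and Gorenstein of shift $\tp(F)-|y|-1$.
\end{lemma}

\begin{proof}
Multiplication into the top degree of $F$ is a perfect pairing, as one sees
on monomials. So $F$ is self-injective, and $\Ext_F^*(k,F)$ is a copy of $k$
in cohomological degree $0$ and internal degree $\tp(F)$. Also
$\Ext^*_{k[y]}(k,k[y])$ is a copy of $k$ in cohomological degree $1$ and
internal degree $-|y|$. By the K\"unneth formula,
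$\Ext^*_{\pi_*S}(k,\pi_*S)$ is a copy of $k$ in cohomological degree $1$
and internal degree $\tp(F)-|y|$. The spectral sequence
\begin{equation}
\label{eq:ucss}
\Ext^{*}_{\pi_*S}(k,\pi_*S)\Rightarrow\pi_*\Hom_S(k,S)
\end{equation}
of \cite[IV.4.1]{EKMM} therefore collapses and gives the stated shift.

The module $S/y$ is small. It is finitely built from $k$ because its
homotopy is finite dimensional. It builds
$k\tensor_SS/y\simeq k\oplus\Sigma^{|y|+1}k$, and hence $k$.
\end{proof}

\section{Two known theorems}
\label{sec:known}

The first is due to B\"okstedt \cite{Bok} for $k=\Fp$. A proof for all
perfect fields is given in \cite[Theorem 1.1 and Proposition 2.1]{KN}.

\begin{thm}[B\"okstedt]
\label{thm:bok}
If $k$ is a perfect field of characteristic $p>0$, then $THH_*(k)=k[\mu]$
with $|\mu|=2$.
\end{thm}

The second is purely algebraic; see \cite{Borel} and
\cite[Theorem 7.11]{MM}.

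\begin{thm}[Borel]
\label{thm:borel}
Let $H$ be a connected, graded-commutative Hopf algebra over a perfect
field, finite dimensional in each degree. As a graded algebra, $H$ is a
tensor product of polynomial and truncated polynomial algebras, each on one
generator.
\end{thm}

\section{Ausoni-B\"okstedt duality}
\label{sec:main}

We first determine the form of the coefficient ring, and then read off the
duality.

\begin{thm}
\label{thm:structure}
Suppose that $k$ is perfect of characteristic $p>0$ and small over $R$, and
let $n=\tp(k\tensor_Rk)$. There is an isomorphism of graded $k$-algebras
$$THH_*(R;k)\cong k[y]\tensor_kF,$$
where $|y|=2p^j$ for some $0\leq j\leq n$, and $F$ is a finite tensor
product of truncated polynomial algebras with $\tp(F)=|y|-2+n$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:small}(a) we may replace $k$ by the perfect field $k_0$,
so that Section \ref{sec:filt} applies.

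We have $\pi_*P=k[\mu]$, and Lemma \ref{lem:lift} provides $x\in\pi_*T$
mapping to $\mu^{p^n}$. This element is not nilpotent, and $\pi_*T$ is a
finitely generated $k[x]$-module by Lemma \ref{lem:top}.

By Lemma \ref{lem:susp}(b) we may apply Borel's theorem to $\pi_*T$. There
are finitely many factors, since $\pi_*T$ is a finitely generated algebra.
At least one is polynomial, since $x$ is not nilpotent. At most one is
polynomial, since finiteness over $k[x]$ bounds $\dim_k\pi_iT$
independently of $i$. Hence $\pi_*T=k[y]\tensor_kF$ with $F$ a finite
tensor product of truncated polynomial algebras.

Elements of $F$ of positive degree are nilpotent, so they map to zero in
$k[\mu]$. The image of $\pi_*T\lra k[\mu]$ is thus generated by the image
of $y$. As it contains $\mu^{p^n}$, the element $y$ maps to a non-zero
scalar multiple of $\mu^{p^j}$ for some $j\leq n$. Now $\pi_*(T/y)=F$ and
$\pi_*(P/y)=k[\mu]/(\mu^{p^j})$, so Lemma \ref{lem:top} gives
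$$\tp(F)=\tp(P/y)+n=|y|-2+n. \qedhere$$
\end{proof}

\begin{cor}[Greenlees]
\label{cor:main}
Suppose that $k$ is perfect of characteristic $p>0$ and small over $R$, and
that $R$ is Gorenstein of shift $a$. Then $THH_*(R;k)$ is Noetherian, and
$THH(R;k)$ is proxy-regular and Gorenstein of shift $-a-3$.
\end{cor}

\begin{proof}
The ring $k[y]\tensor_kF$ is Noetherian. Lemma \ref{lem:coeff} applies and
gives the shift $\tp(F)-|y|-1=n-3$, and $n=-a$ by Lemma
\ref{lem:small}(b).
\end{proof}

\section{Examples}
\label{sec:egs}

\subsection{Known examples}
In each of the following calculations $k=\Fp$ and $F$ is an exterior
algebra. They are due to B\"okstedt \cite{Bok}, McClure-Staffeldt \cite{MS}
and Angeltveit-Rognes \cite{AR}, and are collected in \cite{G} together
with the values of $a$. Here $\ell$ is the Adams summand. In every row the
degrees of the generators of $F$ add up to $|y|-a-2$, as Theorem
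\ref{thm:intro} requires.
$$\begin{array}{l|c|c|c|c}
R & a & |y| & \mbox{degrees of generators of } F & -a-3\\
\hline
\Fp & 0 & 2 & \mbox{none} & -3\\
\Z & -1 & 2p & 2p-1 & -2\\
\ell & -2p & 2p^2 & 2p-1,\; 2p^2-1 & 2p-3\\
ko \;\;(p=2) & -6 & 8 & 5,\;7 & 3\\
tmf \;\;(p=2) & -23 & 16 & 9,\;13,\;15 & 20
\end{array}$$

\subsection{Discussion}
Greenlees observes \cite[Section 8.3]{G} that whenever the coefficient ring
had been calculated and found to be Noetherian, it was itself Gorenstein.
For connective $R$ and coefficients in a field, Lemma \ref{lem:susp}(b)
explains this, with no smallness hypothesis. By Borel's theorem a
Noetherian $THH_*(R;k)$ becomes, over the algebraic closure of $k$, a
finite tensor product of polynomial and truncated polynomial algebras.

The Hopf algebra structure is essential to our argument, which therefore
does not recover the ascent results of \cite[Section 6]{G} for general
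cofibre sequences.

\appendix

\section{Imperfect fields}
\label{sec:imperfect}

Nothing here is needed for Theorem \ref{thm:intro}. Let $k$ be any field of
characteristic $p>0$ and write $[k:k^p]=p^d$, where $0\leq d\leq\infty$.
Then $d=\dim_k\Omega^1_{k/\Fp}$, and $d=0$ exactly when $k$ is perfect.

For a smooth $\Fp$-algebra $C$, a theorem of Hesselholt
\cite[Theorem B]{Hes} (see also \cite[Corollary 6.9]{BMS}) gives a natural
isomorphism of graded rings
$THH_*(C)\cong\Omega^*_{C/\Fp}\tensor_{\Fp}\Fp[\mu]$. Since $k$ is a
filtered union of smooth $\Fp$-algebras, we obtain
\begin{equation}
\label{eq:hkr}
THH_*(k)\cong k[\mu]\tensor_k\Omega^*_{k/\Fp},
\end{equation}
where the second factor is exterior on $d$ generators of degree $1$.

\begin{example}
For $R=k=\Fp(t)$ we have $a=0$ and $THH_*(k)=k[\mu]\tensor_k\Lambda(dt)$.
By Lemma \ref{lem:coeff} the shift of $THH(k)$ is $-2$, not $-3$.
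\end{example}

\begin{thm}
Suppose that $k$ is small over $R$ and that $R$ is Gorenstein of shift $a$.
If $d$ is finite, then $THH_*(R;k)$ is Noetherian, and $THH(R;k)$ is
proxy-regular and Gorenstein of shift $d-a-3$. If $d$ is infinite, then
$THH_*(R;k)$ is not Noetherian.
\end{thm}

\begin{proof}
We apply Sections \ref{sec:HH} and \ref{sec:filt} to $R\lra k_0$, so that
now $T=THH(R;k_0)$ and $P=THH(k_0)$. By Lemma \ref{lem:small} this changes
neither $d$ nor $n=-a$, and $H:=THH_*(R;k)$ is $\pi_*T\tensor_{k_0}k$.

The fibre $T_1$ of $T\lra P$ has $\pi_0T_1=0$, so $\pi_1T$ maps onto
$\pi_1P=\Omega^1_{k_0/\Fp}$. If $d$ is infinite, then $H_1$ is infinite
dimensional over $H_0=k$, and the ideal $H_{>0}$ is not finitely generated.

Let $d$ be finite. Lemma \ref{lem:lift} provides $x\in\pi_*T$ lifting
$\mu^{p^n}$, and $\pi_*(P/x)$ is finite dimensional by (\ref{eq:hkr}). By
Lemma \ref{lem:top}, $H$ is finite over $k[x]$, hence Noetherian, and
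$THH(R;k)/x$ has finite dimensional homotopy. This module shows that
$THH(R;k)$ is proxy-regular, as in Lemma \ref{lem:coeff}.

Let $K$ be an algebraic closure of $k$, and put $\Tb=T\tensor_{k_0}K$ and
$\Pb=P\tensor_{k_0}K$. Then $\pi_*\Pb=\Lambda[\mu]$, where $\Lambda$ is
exterior over $K$ on $d$ generators of degree $1$. The Hopf algebra
$\pi_*\Tb=H\tensor_kK$ is finite over $K[x]$, and $x$ is not nilpotent.
Counting the factors in Borel's theorem as in the proof of Theorem
\ref{thm:structure}, we find $\pi_*\Tb=K[y]\tensor_KF$, with $F$ a finite
tensor product of truncated polynomial algebras.

The composite $\pi_*\Tb\lra\Lambda[\mu]\lra K[\mu]$ kills $F_{>0}$ but not
$x$, so it takes $y$ to $c\mu^m$ with $c\in K^\times$ and $|y|=2m$. For
degree reasons the image of $y$ in $\Lambda[\mu]$ is then a polynomial in
$\mu$ with leading term $c\mu^m$. It is therefore a non-zero-divisor, and
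$\pi_*(\Pb/y)$ is free over $\Lambda$ on $1,\mu,\ldots,\mu^{m-1}$. In
particular $\tp(\Pb/y)=|y|-2+d$. The proof of Lemma \ref{lem:top} uses only
the filtration with layers (\ref{eq:layers}), which we may tensor with $K$.
Hence
$$\tp(F)=\tp(\Tb/y)=|y|-2+d+n.$$

Since $H$ is Noetherian, $k$ has a resolution by finitely generated free
$H$-modules, so
$$\Ext_H^*(k,H)\tensor_kK\cong\Ext^*_{H\tensor_kK}(K,H\tensor_kK).$$
By the calculation in Lemma \ref{lem:coeff}, this is one dimensional, in
cohomological degree $1$ and internal degree $\tp(F)-|y|=d+n-2$. The
spectral sequence (\ref{eq:ucss}) for $S=THH(R;k)$ now gives the shift
$d+n-3=d-a-3$.
\end{proof}

\end{document}
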